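\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\LL}{\mathbb L}
\newcommand{\RR}{\mathbb R}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{sit}[defn]{}
\newtheorem{remark}[defn]{Remark}
\newtheorem{example}[defn]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}

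\begin{document}

\title[Hochschild (Co-)Homology and the Diagonal]
{Hochschild (Co-)Homology under Tilting via the Resolution of the Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a scheme, flat over a ring $R$, with a tilting object whose
endomorphism algebra $A$ satisfies $\Tor^R_{i}(A,A)=0$ for $i>0$. A theorem of
Buchweitz and Hille identifies the Hochschild (co-)homology of $X$ with that of
$A$. We give a short proof, for arbitrary coefficients and including the
products, that rests on \v Cech complexes and the tensor--Hom adjunction. It
uses no tilting equivalence, no generator on $X\times_RX$, and no Grothendieck
duality.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section*{Introduction}

A two-sided tilting complex between algebras, tensored with its dual, resolves
the diagonal bimodule. This accounts for the derived invariance of Hochschild
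theory; see \cite{Ri,AK}. We show that the comparison theorem of Buchweitz and
Hille \cite[Cor.~3.5, Thm.~4.1]{BH} between a scheme and an algebra follows in
the same way from a resolution of the diagonal, and that this resolution can be
checked directly on affine charts.

To state the theorem, let $f\colon X\to Y=\Spec R$ be flat, and let $T$ be a
tilting object on $X$ such that $A=\End_X(T)$ satisfies $\Tor_i^R(A,A)=0$ for
$i>0$; the precise setting is in \ref{setting}. Put $W=X\times_YX$ and
$A^{\ev}=A^{\op}\otimes_RA$, and consider
\[
T^{\ev}_*=\RHom_W(T^\vee\boxtimes T,-)\colon D(W)\longrightarrow D(A^{\ev}).
\]
Then $T^{\ev}_*\cO_\Delta\cong A$, and for every $\cM$ in $D(W)$ there are
natural isomorphisms
\[
\Ext^\bullet_W(\cO_\Delta,\cM)\cong\Ext^\bullet_{A^{\ev}}(A,T^{\ev}_*\cM),
\qquad
\RR f_*\LL\Delta^*\cM\cong T^{\ev}_*\cM\otimes^{\LL}_{A^{\ev}}A,
\]
compatible with the ring structure and the actions of Hochschild cohomology.
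These are Theorems \ref{cohomology} and \ref{homology} below. For the action on
homology, the two factors of $W$ have to be transposed along with those of
$A^{\ev}$. This is not recorded in \cite{BH}; Example \ref{line} shows that it
is necessary.

The idea is easiest to see when $T$ is a vector bundle. For affine open subsets
$j\colon U\hookrightarrow X$ and $U'\subseteq X$, the two evaluation maps
\[
T^\vee\boxtimes^{\LL}_AT\longrightarrow\cO_\Delta
\qquad\text{and}\qquad
T^\vee(U)\otimes^{\LL}_AT\longrightarrow j_*\cO_U
\]
have the same sections, over $U\times_YU'$ and over $U'$ respectively. The
functor $\RHom_X(T,-)$ turns the second map into the identity of $T^\vee(U)$.
Since $T$ generates, both maps are isomorphisms. Now substitute
$T^\vee\boxtimes^{\LL}_AT$ for $\cO_\Delta$. The assertion on cohomology becomes
the tensor--Hom adjunction, and the one on homology becomes associativity of
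the tensor product.

Section 1 provides \v Cech models on which this argument works for a complex
$T$ as well. Section 2 resolves the diagonal, and Sections 3 and 4 make the two
substitutions.

The proof in \cite{BH} shows first that duals and exterior products of tilting
objects are tilting, then applies the tilting theorem on $W$, and finally treats
homology through the right adjoint $f^!$ of $\RR f_*$. Other comparisons of
kernels with bimodules, such as \cite{BF,Ku1,LS}, also work with a generator or
an equivalence on the product. Alternatively, one can invoke the general
comparison theorems for DG categories \cite{Ke2,LvdB,To}; for instance,
\cite[\S6]{Ar} starts from To\"en's Morita theory. None of these steps is needed
here. We do not even have to know that $T^\vee$ generates, or what the
endomorphisms of $T^\vee\boxtimes T$ are.

The ingredients themselves have a history. The resolution of the diagonal by a
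tilting bundle on a smooth projective variety is due to King \cite{Ki}, after
Beilinson \cite{Be}; see \cite[\S6]{Cr}. Hu \cite[\S6.4]{Hu} uses its bar form
to compute Hochschild cohomology from an exceptional collection. Testing a
complex on a product one affine chart at a time is an idea from
\cite[\S3.4]{BvdB}, and \v Cech models for endomorphism algebras appear in
\cite{Ku2,LS}. Our contribution is the direct verification of the resolution for
tilting complexes over a base, and the deduction of the whole theorem from it.

\section{Tilting Objects and \v Cech Complexes}

We write $D(Z)$ for the unbounded derived category of quasi-coherent sheaves on
a scheme $Z$, and $D(B)$ for that of right DG modules over a DG algebra $B$. The
operations $\otimes$, $\boxtimes$, $\Gamma$ and $\Hom^\bullet$ on complexes are
underived. Signs dictated by the Koszul rule are suppressed.

\subsection*{The Setting}

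\begin{sit}\label{setting}
Let $R$ be a commutative ring, $X$ a quasi-compact separated scheme, and
$f\colon X\to Y=\Spec R$ a flat morphism. Let $T$ be a bounded complex of vector
bundles on $X$ and put $A=\End_{D(X)}(T)$. We assume:
\begin{enumerate}[\quad\rm(i)]
\item if $\cN\in D(X)$ and $\RHom_X(T,\cN)=0$, then $\cN=0$;
\item $\Ext^i_X(T,T)=0$ for $i\neq0$;
\item $\Tor_i^R(A,A)=0$ for $i>0$.
\end{enumerate}
Condition (iii) is called \emph{pseudo-flatness} in \cite{BH}.

This includes the setting of \cite{BH}, where $X$ is projective over an affine
scheme of finite type over a field and $T$ is a compact object satisfying
(i)--(iii). Indeed, compact objects are perfect \cite[Thm.~3.1.1]{BvdB}, and on a
scheme with an ample line bundle every perfect complex is quasi-isomorphic to a
bounded complex of vector bundles \cite[Prop.~2.3.1(d)]{TT}.
\end{sit}

\begin{defn}
Let $\Delta\colon X\to W=X\times_YX$ be the diagonal and
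$\cO_\Delta=\Delta_*\cO_X$. For $\cM\in D(W)$ and $M\in D(A^{\ev})$, set
\begin{align*}
\HH^i(X/Y,\cM)&=\Ext^i_W(\cO_\Delta,\cM),&
\HH_i(X/Y,\cM)&=H^{-i}(\RR f_*\LL\Delta^*\cM),\\
\HH^i(A/R,M)&=\Ext^i_{A^{\ev}}(A,M),&
\HH_i(A/R,M)&=H^{-i}(M\otimes^{\LL}_{A^{\ev}}A).
\end{align*}
The coefficients are omitted when they are $\cO_\Delta$ or $A$. We identify
$D(Y)$ with $D(R)$ and, by the projection formula,
$\RR f_*\LL\Delta^*\cM$ with $\RR\Gamma(W,\cM\otimes^{\LL}\cO_\Delta)$.
\end{defn}

\subsection*{Computing Derived Functors}
We use two standard kinds of resolutions.

\begin{sit}\label{induced}
Call a sheaf on a quasi-compact separated scheme $Z$ \emph{induced} if it is a
direct sum of direct images of quasi-coherent sheaves on affine open subsets.
Such a sheaf has no higher cohomology, and its tensor product with any
quasi-coherent sheaf is again induced. On quasi-coherent sheaves, $\Gamma(Z,-)$
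commutes with direct sums and has finite cohomological dimension. Consequently
\[
\Hom^\bullet_Z(G,\cN)=\Gamma(Z,G^\vee\otimes\cN)
\quad\text{computes}\quad\RHom_Z(G,\cN)
\]
if $G$ is a bounded complex of vector bundles and $\cN$ is any complex of induced
sheaves.
\end{sit}

\begin{sit}\label{dg}
A DG module over $B$ is \emph{semi-free} if it is the union of a chain of DG
submodules $0=V_0\subseteq V_1\subseteq\cdots$ whose subquotients are direct sums
of shifts of $B$. Every DG module has a semi-free resolution, and $D(B)$ is
equivalent to the homotopy category of semi-free modules. Restriction along a
quasi-isomorphism of DG algebras is an equivalence of derived categories that
preserves derived tensor products; see \cite[\S\S3, 6]{Ke1}. Derived tensor
products may be computed with \emph{K-flat} modules, those whose tensor product
with any acyclic module is acyclic. Bounded complexes of flat modules are K-flat,
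and so are unions of degreewise split chains with K-flat subquotients.
\end{sit}

\subsection*{A Model for the Action of Endomorphisms}

\begin{sit}\label{cech}
Choose a finite ordered affine open cover $(U_i)$ of $X$. Let $\cC$ be the
\v Cech resolution of $\cO_X$, so that $\cC^n$ is the sum of the direct images of
the sheaves $\cO_{U_{i_0}\cap\dots\cap U_{i_n}}$ for $i_0<\dots<i_n$. It is a
bounded complex of flat induced sheaves. Thus $\cN\to\cN\otimes\cC$ is a
resolution by induced sheaves for every complex $\cN$ on $X$. The complex
$\cC\boxtimes\cC$ has the same properties on $W$.

The cup product makes $\cC$ a DG $\cO_X$-algebra. Consider the right
$\cC$-module $P=T\otimes\cC$, its dual, and its endomorphism algebra:
\[
Q=\mathcal Hom^\bullet_{\cC}(P,\cC)=T^\vee\otimes\cC,
\qquad
\tL=\Hom^\bullet_{\cC}(P,P)=\Hom^\bullet_X(T,P).
\]
The DG algebra $\tL$ acts $\cO_X$-linearly on $P$ from the left and on $Q$ from
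the right. Evaluation $\langle\ ,\ \rangle\colon Q\otimes P\to\cC$ satisfies
$\langle qa,p\rangle=\langle q,ap\rangle$. By \ref{induced} and (ii), the
cohomology of $\tL$ is $A$, in degree zero. Hence the subalgebra
\[
\Lambda=(\cdots\to\tL^{-2}\to\tL^{-1}\to Z^0\tL)
\]
comes with quasi-isomorphisms of DG algebras $\tL\hookleftarrow\Lambda\to A$. If
$T$ is a vector bundle, then $\Lambda=A$. We put $B=\Lambda^{\op}\otimes_R\Lambda$.
\end{sit}

\begin{lemma}\label{flat}
The complex $\Lambda$ is bounded and its terms are flat over $R$. The map
$B\to A^{\ev}$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The terms of the bounded complex $\tL$ are finite sums of modules of sections of
vector bundles over affine open sets, so they are flat over $R$. The finite exact
sequence $0\to Z^0\tL\to\tL^0\to\tL^1\to\cdots\to0$ shows that $Z^0\tL$ is flat
too. Therefore $H^{-i}(B)=\Tor^R_i(A,A)$, and (iii) applies.
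\end{proof}

\begin{sit}\label{functors}
Regard $\Lambda$-bimodules as right $B$-modules through $v(a\otimes b)=avb$. By
the lemma we may identify $D(A^{\ev})$ with $D(B)$, and the bimodule $A$ with
$\Lambda$.

The complex $E=Q\boxtimes P$ is a resolution of $T^{\ev}=T^\vee\boxtimes T$. It
carries a left action of $B$, which lifts the action of $A^{\ev}$ to the level of
complexes. As usual for a tilting complex, such a lift is what makes
$\RHom_W(T^{\ev},-)$ a functor $T^{\ev}_*$ with values in $D(A^{\ev})$; compare
\cite[\S9]{Ke1}. We abbreviate this functor to $F$ and define $L$ in the opposite
direction:
\[
F\cM=\Hom^\bullet_W(E,\mathcal I),\qquad LV=V\otimes_BE.
\]
Here $\cM\to\mathcal I$ is a K-injective resolution and $V$ is semi-free. By the
tensor--Hom adjunction, $L\colon D(B)\to D(W)$ is left adjoint to $F$.

If $\cN$ is a complex of induced sheaves on $W$, then \ref{induced} yields the
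following test.
\begin{quote}
$(*)$\quad A map of DG $B$-modules $V\to\Hom^\bullet_W(E,\cN)$ induces an
isomorphism $V\cong F\cN$ if its composite with restriction to
$\Hom^\bullet_W(T^{\ev},\cN)$ is a quasi-isomorphism.
\end{quote}
Indeed, for a K-injective resolution $\cN\to\mathcal I$, both
$\Hom^\bullet_W(E,\mathcal I)$ and $\Hom^\bullet_W(T^{\ev},\cN)$ map
quasi-isomorphically to $\Hom^\bullet_W(T^{\ev},\mathcal I)$.
\end{sit}

\section{Resolution of the Diagonal}

Fix a semi-free resolution $\pi\colon S\to\Lambda$ over $B$. The next proposition
is the only place where we use that $T$ generates.

\begin{proposition}\label{diagonal}
The evaluation map
\[
\delta\colon S\otimes_B(Q\boxtimes P)\longrightarrow\Delta_*\cC,
\qquad s\otimes(q\boxtimes p)\longmapsto\langle q\pi(s),p\rangle,
\]
is a quasi-isomorphism. Thus $\delta\colon LA\cong\cO_\Delta$ in $D(W)$.
\end{proposition}

\begin{proof}
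Let $j\colon U\hookrightarrow X$ be an affine open subset and put
$N=Q(U)\otimes_\Lambda S$. Then
\[
\rho\colon N\longrightarrow Q(U),\qquad q\otimes s\longmapsto q\pi(s),
\]
is a K-flat resolution of the right $\Lambda$-module $Q(U)$. To see this, note
that $\Lambda$ and $Q(U)$ are bounded complexes of flat $R$-modules. As $S$ is
filtered by sums of shifts of $\Lambda\otimes_R\Lambda$, the map $\pi$ is a
quasi-isomorphism of K-flat left $\Lambda$-modules, so $\rho$ is a
quasi-isomorphism. Likewise $N$ is filtered by sums of shifts of
$Q(U)\otimes_R\Lambda$, so it is K-flat.

Now consider the map of complexes of induced sheaves on $X$
\[
\mu\colon N\otimes_\Lambda P\longrightarrow j_*j^*\cC,
\qquad n\otimes p\longmapsto\langle\rho(n),p\rangle .
\]
For $U'\subseteq X$ affine and open, $\delta$ on $U\times_YU'$ and $\mu$ on $U'$
are given by the same map
\[
Q(U)\otimes_\Lambda S\otimes_\Lambda P(U')\longrightarrow\cC(U\cap U').
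\]
The sets $U\times_YU'$ cover $W$, so it suffices to show that $\mu$ is a
quasi-isomorphism. By (i) and \ref{induced}, this can be tested after applying
$\Hom^\bullet_X(T,-)$. Sections over the affine sets of the \v Cech complex
commute with tensor products, so the result is a map
\[
N\otimes_\Lambda\tL=\Hom^\bullet_X(T,N\otimes_\Lambda P)\longrightarrow
\Hom^\bullet_X(T,j_*j^*\cC)=Q(U).
\]
It sends $n\otimes1$ to $\rho(n)$. Since $N$ is K-flat,
$N\to N\otimes_\Lambda\tL$ is a quasi-isomorphism. So is $\rho$, and the claim
follows.
\end{proof}

\section{Invariance of Hochschild Cohomology}

\begin{theorem}[{\cite[Thm.~3.4, Cor.~3.5]{BH}}]\label{cohomology}
In the setting of {\rm\ref{setting}}, one has $T^{\ev}_*\cO_\Delta\cong A$ in
$D(A^{\ev})$. The functor $T^{\ev}_*$ induces an isomorphism of graded
$R$-algebras
\[
\Phi\colon\HH^\bullet(X/Y)\xrightarrow{\ \cong\ }\HH^\bullet(A/R)
\]
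and, for every $\cM\in D(W)$, an isomorphism of graded right modules over $\Phi$,
\[
\HH^\bullet(X/Y,\cM)\xrightarrow{\ \cong\ }\HH^\bullet(A/R,T^{\ev}_*\cM).
\]
\end{theorem}

\begin{proof}
Let $u\colon S\to\Hom^\bullet_W(E,\Delta_*\cC)$ be adjoint to $\delta$. Its
composite with restriction to
\[
\Hom^\bullet_W(T^\vee\boxtimes T,\Delta_*\cC)
=\Hom^\bullet_X(T^\vee\otimes T,\cC)=\tL
\]
is the quasi-isomorphism $S\xrightarrow{\pi}\Lambda\subseteq\tL$. By $(*)$, it
gives an isomorphism $u\colon A\cong F\cO_\Delta$.

Proposition \ref{diagonal} and the adjunction provide $R$-linear bijections
\[
\Hom_{D(W)}(\cO_\Delta,\cM[i])\xrightarrow{\ -\circ\delta\ }
\Hom_{D(W)}(LA,\cM[i])\cong\Hom_{D(B)}(A,F\cM[i]).
\]
By naturality of the adjunction, their composite is
$\varphi\mapsto F(\varphi)\circ u$. Once $F\cO_\Delta$ is identified with $A$
through $u$, this is the map induced by the functor $F$. It therefore respects
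composition, which defines the ring and module structures on both sides.
\end{proof}

For $\xi\in\HH^i(X/Y)$, the class $\Phi(\xi)$ is defined by
$u[i]\circ\Phi(\xi)=F(\xi)\circ u$. We shall use the adjoint form of this
equation,
\begin{equation}\tag{$\dagger$}\label{action}
\delta[i]\circ L\Phi(\xi)=\xi\circ\delta .
\end{equation}

\section{Invariance of Hochschild Homology}

\subsection*{Comparison of the Hochschild Complexes}

\begin{sit}\label{transpose}
To form $M\otimes^{\LL}_{A^{\ev}}A$, one turns the right module $A$ into a left
module by the anti-automorphism $a\otimes b\mapsto b\otimes a$ of $A^{\ev}$. A
class $\eta\in\HH^\bullet(A/R)$ then acts as $\id\otimes\eta$. We pass between
right and left $B$-modules in the same way.

The geometric counterpart is the involution $\sigma$ of $W$ that exchanges the
factors. Since $\sigma\Delta=\Delta$, we have $\sigma^*\cO_\Delta=\cO_\Delta$, and
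$\xi\in\HH^\bullet(X/Y)$ acts on $\RR\Gamma(W,\cM\otimes^{\LL}\cO_\Delta)$ as
$\id\otimes\sigma^*\xi$. With these conventions $\sigma^*E=P\boxtimes Q$ is a
right $B$-module through $(p\boxtimes q)(a\otimes b)=ap\boxtimes qb$, and
$\sigma^*LV=\sigma^*E\otimes_BV$.
\end{sit}

\begin{theorem}[{\cite[Thm.~4.1]{BH}}]\label{homology}
In the setting of {\rm\ref{setting}}, there is an isomorphism in $D(R)$, natural
in $\cM\in D(W)$,
\[
\RR f_*\LL\Delta^*\cM\cong T^{\ev}_*\cM\otimes^{\LL}_{A^{\ev}}A .
\]
The resulting isomorphism
$\HH_\bullet(X/Y,\cM)\cong\HH_\bullet(A/R,T^{\ev}_*\cM)$ is linear over $\Phi$ for
the actions in {\rm\ref{transpose}}. In particular,
$\HH_\bullet(X/Y)\cong\HH_\bullet(A/R)$.
\end{theorem}

\begin{proof}
The pairing
\[
\sigma^*E\otimes E\longrightarrow\cC\boxtimes\cC,\qquad
(p\boxtimes q)\otimes(q'\boxtimes p')\longmapsto
\langle q',p\rangle\boxtimes\langle q,p'\rangle,
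\]
is $B$-balanced. It thus defines a $B$-linear map
\[
\Gamma(W,\cM\otimes\sigma^*E)\longrightarrow
\Hom^\bullet_W\bigl(E,\cM\otimes(\cC\boxtimes\cC)\bigr).
\]
After restriction to $T^{\ev}$ this is an isomorphism of complexes, because
$\sigma^*E=(T^{\ev})^\vee\otimes(\cC\boxtimes\cC)$. By $(*)$ we obtain
$F\cM\cong\Gamma(W,\cM\otimes\sigma^*E)$, naturally in $\cM$.

For a semi-free $B$-module $V$ it follows that
\begin{align*}
F\cM\otimes^{\LL}_BV&\cong\Gamma(W,\cM\otimes\sigma^*E)\otimes_BV\\
&=\Gamma(W,\cM\otimes\sigma^*LV)\\
&\cong\RR\Gamma(W,\cM\otimes^{\LL}\sigma^*LV).
\end{align*}
The second line holds because $V$ is free as a graded module and $\Gamma$
commutes with direct sums. The third holds because $\sigma^*LV$ has a degreewise
split filtration by sums of shifts of $\sigma^*E$, and so is a K-flat complex of
induced sheaves.

Take $V=S$. Proposition \ref{diagonal} gives
$\sigma^*\delta\colon\sigma^*LA\cong\cO_\Delta$, and hence the required
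isomorphism. All three steps are natural in $V\in D(B)$ and commute with shifts,
so they carry $\id\otimes\Phi(\xi)$ to $\id\otimes\sigma^*L\Phi(\xi)$. By
\eqref{action}, the isomorphism $\sigma^*\delta$ identifies the latter with
$\id\otimes\sigma^*\xi$.
\end{proof}

\subsection*{Comments on the Statement}
The proof is now complete. We add two comments on its conventions and hypotheses.

\begin{remark}
In \cite[Rem.~3.3]{BH} the geometric action is written as $\id\otimes\xi$, without
$\sigma$. Theorem \ref{homology} describes that action too: it corresponds to
$\id\otimes\Phi(\sigma^*\xi)$, so the comparison is linear over the ring
isomorphism $\Phi\circ\sigma^*$. For $\cM=\cO_\Delta$ one can make it linear over
$\Phi$ itself, by composing with the automorphism of $\HH_\bullet(X/Y)$ induced by
$\sigma$. This cannot be achieved by an isomorphism of exact functors in $\cM$, as
the affine line shows.
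\end{remark}

\begin{example}\label{line}
Let $R=k$ be a field of characteristic different from $2$, let $X=\Spec k[x]$, and
let $T=\cO_X$. Write $W=\Spec k[x,y]$ and let $\xi$ be the class of
\[
0\longrightarrow\cO_\Delta\xrightarrow{\ x-y\ }\cO_W/(x-y)^2
\longrightarrow\cO_\Delta\longrightarrow0 .
\]
Then $\sigma^*\xi=-\xi$. Tensoring with $\cO_\Delta$ kills the first arrow, so
$\id\otimes\xi$ maps $\HH_1(X/Y)$ onto $\HH_0(X/Y)=k[x]$. The isomorphism of
Theorem \ref{homology} takes this nonzero map to $-\id\otimes\Phi(\xi)$.

Any other isomorphism of exact functors differs from ours by an automorphism of
$\RR f_*\LL\Delta^*$. On $\cO_W$ this is a $k[x]$-linear automorphism of $k[x]$,
hence a scalar. By the triangle
$\cO_W\xrightarrow{x-y}\cO_W\to\cO_\Delta\to\cO_W[1]$, it acts by that same scalar
on $\HH_0(X/Y)$ and on $\HH_1(X/Y)$. The sign therefore remains.
\end{example}

\begin{remark}
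Pseudo-flatness was used only in Lemma \ref{flat}, to replace $B$ by $A^{\ev}$.
Without it, both theorems and their proofs remain valid with $B$ and $\Lambda$ in
place of $A^{\ev}$ and $A$. Since $\Lambda$ is a flat DG algebra resolution of
$A$, they then compare the Hochschild theory of $X$ with the derived Hochschild
theory of $A$ over $R$.
\end{remark}

\end{document}
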